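\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\parskip=\medskipamount
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Independence of digits on modular hyperbolas]{INDEPENDENCE OF DIGITS ON MODULAR HYPERBOLAS \\ \
\\ IND\'EPENDANCE DES CHIFFRES SUR LES HYPERBOLES MODULAIRES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The digit sums of a residue modulo $p$ and of its inverse are shown to be independent, with a power saving, for all but $O(X^\delta)$ primes $p\le X$ and any $\delta>0$.
\end{abstract}
\maketitle

\begin{quotation}\small
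\noindent\textsc{R\'esum\'e.} Pour tout $\delta>0$ et pour tous les nombres premiers $p\le X$ sauf $O(X^\delta)$, les sommes des chiffres d'un r\'esidu modulo $p$ et de son inverse sont ind\'ependantes, avec un gain d'une puissance de $p$.
\end{quotation}

\section*{Version fran\c caise abr\'eg\'ee}

La majoration de Weil permet de comparer un petit nombre de chiffres de $x$ et de son inverse $\bar x$ modulo $p$. Elle ne donne rien pour
$$
\sum_{0<x<p}(-1)^{s_2(x)+s_2(\bar x)},
$$
o\`u $s_2$ d\'esigne la somme des chiffres binaires. Nous majorons cette somme par $O(p^{1-\eta})$ en dehors d'un ensemble tr\`es mince de nombres premiers. Le r\'esultat est uniforme en l'hyperbole $(x-x_0)(y-y_0)=c$, et s'applique \`a tous les produits de fonctions born\'ees des chiffres. Un tel produit est presque une convolution par une mesure tr\`es diffuse et de masse mod\'er\'ee. Un argument de hauteurs, suivi de l'aplatissement de \cite{B-G}, montre que l'inversion d\'ecorr\`ele ces convolutions.

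\section{Introduction and statement of the results}

Identify $\F_p$ with $\{0,\dots,p-1\}$, and write $\bar x$ for the inverse of $x$. Weil's bound for Kloosterman sums gives, for $c\ne0$,
\be\label{weil}
\sum_{xy=c}f(x)g(y)=\frac1p\sum f\sum g+O\big(p^{1/2}\|f\|_A\|g\|_A\big),
\ee
where $\|f\|_A$ is the sum of the moduli of the normalized Fourier coefficients of $f$. This answers Lehmer's question on the last binary digits of $x$ and $\bar x$; see \cite{Zh} and the survey \cite{S}. It does not answer the same question for the sums of the digits, which have been studied in residue classes since \cite{G}. Indeed, let $s_b$ be the sum of digits in base $b$. On $N=2^n$ points, $(-1)^{s_2(x)}$ has Fourier $L^1$-norm $N^{0.40\dots}$ \cite{F-M}, so \eqref{weil} is worse than the trivial bound.

The closest result is that of \cite{D-M}, where one automatic sequence is shown to be orthogonal to phases such as $e(c\bar x/p)$. We know of no earlier estimate with a binary digit sum on both sides of the hyperbola.

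Let $d_j(x)$ be the digits of $x$ in base $b$. Call $f:\F_p\to\mathbb C$ \emph{$b$-digital} if
$$
f(x)=\prod_{j:\,b^j<p}f_j(d_j(x)),\qquad |f_j|\le1 .
$$
The $f_j$ are otherwise arbitrary. Examples are $e(\theta s_b(x)+\theta'x)$, where $e(z)=e^{2\pi iz}$, and, for $b=2$, the Walsh functions $w_I(x)=\prod_{j\in I}(-1)^{d_j(x)}$.

\begin{proposition}\label{P1}
Given $b_1,b_2\ge2$ and $\delta>0$, there are $\eta>0$ and sets $\cE_p\subset\F_p^*$ such that
\begin{enumerate}
\item[(a)] $\cE_p$ is empty for all but $O(X^\delta)$ primes $p\le X$;
\item[(b)] $|\cE_p|\ll p^\delta$ for every prime $p$;
\item[(c)] for $c\in\F_p^*\setminus\cE_p$, all $x_0,y_0\in\F_p$, every $b_1$-digital $f$ and every $b_2$-digital $g$,
\end{enumerate}
\be\label{main}
\sum_{(x-x_0)(y-y_0)=c}f(x)g(y)=\frac1p\sum_xf(x)\sum_yg(y)+O(p^{1-\eta}).
\ee
The implied constants depend only on $b_1,b_2,\delta$.
\end{proposition}

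For the primes in (a), the estimate thus holds for the graph of every non-affine M\"obius transformation.

\begin{proposition}\label{P2}
Let $p$ be a prime with $\cE_p=\emptyset$.
\begin{enumerate}
\item[(i)] Put $N_b(k)=|\{x\in\F_p: s_b(x)=k\}|$. Uniformly in $k,l$,
$$
|\{x\ne0: s_{b_1}(x)=k,\ s_{b_2}(\bar x)=l\}|=N_{b_1}(k)N_{b_2}(l)/p+O(p^{1-\eta}).
$$
\item[(ii)] For fixed $m_1,m_2$, the pair $(s_{b_1}(x),s_{b_2}(\bar x))$ takes each value in $\Z/m_1\Z\times\Z/m_2\Z$ for $p/(m_1m_2)+O(p^{1-\eta'})$ residues $x$, with $\eta'>0$.
\item[(iii)] Let $b_1=b_2=2$. If $I\cup J$ contains an index $j$ with $2^j\le p^{1-\eta}$, then $\sum_{x\ne0} w_I(x)w_J(\bar x)\ll p^{1-\eta}$.
\item[(iv)] Let $b_1=b_2=2$. Uniformly in $h\in\F_p^*$,
$$
\sum_{x\ne0,-h}(-1)^{s_2(\bar x)+s_2(\overline{x+h})}\ll p^{1-\eta}.
$$
\end{enumerate}
\end{proposition}

We expect $\cE_p$ to be empty for all large $p$, but have not proved this. Functions which couple neighbouring digits throughout the expansion, such as the Rudin--Shapiro sequence, are not covered.

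The proof reproduces a digital function by a weighted average of translates. The weights are dominated by a probability measure with atoms at most $1/K$, at the cost of a factor $K^\kappa$, where $\kappa$ is as small as we wish. Averages over translates of a hyperbola can be estimated by flattening in $SL_2(p)$, as in \cite{B1}; see also \cite{Sh}. However, small $\kappa$ forces $K$ to be a small power of $p$. We therefore need a saving $K^{-\gamma}$ with $\gamma$ \emph{independent} of $\log K/\log p$, and this is the origin of the exceptional set. The idea of proving such a bound in characteristic zero with heights, and transferring it to most primes, comes from the work on uniform expansion in \cite{Br}, \cite{Br-G} and \cite{Be-Br}. We prove the case we need directly.

\section{Preliminaries}

We write $\nu^{(\ell)}$ for a convolution power and $\hat\alpha(\theta)=\sum_m\alpha(m)e(-m\theta)$. Norms on discrete sets refer to counting measure.

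Our one deep input is the theorem of \cite{B-G}, which rests on \cite{H}. We use it in the form recorded in \cite[\S2, (15)]{B1}.

\begin{lemma}\label{BG}
For $\beta>0$ there is $\ell=\ell(\beta)$ with the following property. Let $p$ be large, and let $\nu$ be a symmetric probability measure on $SL_2(p)$ giving mass less than $p^{-\beta}$ to every coset of a proper subgroup. Then $\|\nu^{(\ell)}\|_\infty<2p^{-3}$.
\end{lemma}

By Dickson's classification, a proper subgroup of $SL_2(p)$, $p\ge5$, has an orbit of at most $60$ points on $\PP^1(\overline{\F}_p)$.

Two classical inequalities will also be used (see \cite{Z}). For $b\ge2$ and $k\ge2$, the lacunary Khinchin inequality reads
\be\label{lac}
\Big\|\sum_{j<n}e(b^j\theta)\Big\|_{L^k[0,1]}\ll\sqrt{kn}.
\ee
If $Q$ is a trigonometric polynomial of degree at most $2p$, then Bernstein's inequality gives
\be\label{samp}
\frac1p\sum_{i\bmod p}|Q(i/p)|\le\int_0^1|Q|+\frac1p\int_0^1|Q'|\ll\int_0^1|Q| .
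\ee

From now on $X$ is large, $X<p\le2X$, and $H=X^{1/19}$. Call a probability measure $\mu$ on $\Z$ \emph{$K$-admissible} if $\mu=\lambda*\lambda'$, where
\begin{itemize}
\item $\lambda$ is a symmetric probability measure on $[-H,H]\cap\Z$, with $\|\lambda\|_\infty\le1/K$ and $|\supp\lambda|\le K^5$;
\item $\lambda'$ is the image of $\lambda$ under multiplication by an integer $M$ with $X^{2/5}\le M\le X^{1/2}$.
\end{itemize}
For a field $F$, a finitely supported measure $\alpha$ on $\Z$ and $c\in F^*$, define operators on $\ell^2(\PP^1(F))$ by
$$
U_\alpha\varphi(x)=\sum_m\alpha(m)\varphi(x-m),\qquad W_c\varphi(x)=\varphi(c/x).
$$

\section{A factorization of digital functions}

\begin{lemma}\label{fact}
For each $b\ge 2$ there are $C,\sigma,\ve_0>0$ such that the following holds. Let $0<\ve<\ve_0$, let $X$ be large in terms of $b$ and $\ve$, and put
\be\label{kK}
k=2\lfloor\ve\log X\rfloor,\qquad K=\ve^{-k/4}.
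\ee
There is a $K$-admissible measure $\mu$, depending only on $b,\ve,X$, such that every $b$-digital $f$ on $\F_p$, $X<p\le 2X$, can be written as
\be\label{dec}
f=U_\alpha f'+f'',\qquad|\alpha|\le C^k\mu,\quad\|f'\|_2\le p^{1/2},\quad\|f''\|_2\ll p^{1/2-\sigma}.
\ee
\end{lemma}

\begin{proof}
Constants in this proof depend on $b$ only. Let $n=2\lfloor\log X/(40\log b)\rfloor$, and let $\rho$ be the uniform probability measure on
$$
\{db^j:\ 0<|d|<b,\ 0\le j<n\}.
$$
Take $\lambda=\rho^{(k)}$, $M=b^{10n}$ and $\mu=\lambda*\lambda'$. Then $M\asymp X^{1/2}$, $M\le X^{1/2}$, and $kb^n\le H$. We have $k/n\asymp\ve$. By \eqref{lac}, and by counting multisets,
$$
\|\lambda\|_\infty\le\int_0^1|\hat\rho|^k\le(O(\ve))^{k/2},\qquad
|\supp\lambda|\le\binom{2bn+k}{k}\le(O(1/\ve))^k .
$$
So $\mu$ is $K$-admissible if $\ve_0$ is small.

Put $P_j(\theta)=b^{-1/2}\sum_{0\le d<b}f_j(d)e(-d\theta)$. For every $\theta\in\mathbb R/\Z$, orthogonality gives
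\be\label{one}
\frac1b\sum_{b\theta'=\theta}|P_j(\theta')|^2=\|P_j\|_2^2\le1 .
\ee
We claim that, for some $\tau=\tau(b)\in(0,1]$,
\be\label{two}
\frac1{b^2}\sum_{b^2\theta'=\theta}|P_j(\theta')P_{j+1}(b\theta')|\le e^{-2\tau}.
\ee
(Compare the $\ell^1$-bound for Walsh functions in \cite{B2}.) By \eqref{one} and Cauchy--Schwarz, the left side is at most $1$. By compactness, it is enough to exclude equality.

Equality forces $|f_j|\equiv1$, and forces all $b^2$ summands to equal $1$. Then $|P_j|$ is constant on each fibre of $\theta'\mapsto b\theta'$ among these points, and the constant is $1$ by \eqref{one}. But $|P_j|^2-1$ has degree exactly $b-1$, so it has at most $2b-2<b^2$ zeros. This proves \eqref{two}.

Set $\sigma=\tau/(160\log b)$, and let $N=b^L$ be the largest power of $b$ not exceeding $X^{1-2\sigma}$. Note that $L\ge11n$. Let $f_*$ be the restriction of $f$ to $[0,N\lfloor p/N\rfloor)$. Then $\|f-f_*\|_2^2\le N$, and
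$$
|\hat f_*(\theta)|\le\frac p{N^{1/2}}\prod_{j<L}|P_j(b^j\theta)| .
$$
Let $I$ be one of the windows $I_1=[0,n)$ and $I_2=[10n,11n)$. Let $Q_I$ be the product of the $P_j(b^j\theta)$ over $j\in I$, and $R_I$ the product over the other $j<L$. Integrate the factors in increasing order of $j$, using \eqref{one} outside $I$ and \eqref{two} on consecutive pairs in $I$. This gives
$$
\int_0^1|Q_IR_I^2|\le e^{-\tau n}.
$$
The polynomial $Q_IR_I^2$ has degree less than $2p$. Let $B_I$ be the set of $\theta\in p^{-1}\Z/\Z$ with $|Q_I(\theta)|<e^{\tau n/2}$. Since $e^{-\tau n/2}\ll X^{-4\sigma}$, \eqref{samp} yields
\be\label{bad}
\frac1p\sum_{\theta\in B_I}|\hat f_*(\theta)|^2\ll\frac{p^2}Ne^{-\tau n/2}\ll p^{1-2\sigma}.
\ee

Outside $B_I$, the arithmetic--geometric mean inequality gives
$$
\Xi_I(\theta):=\frac1n\sum_{j\in I}\big(|P_j(b^j\theta)|^2-\|P_j\|_2^2\big)\ge e^\tau-1\ge\tau .
$$
Now $\Xi_I$ is the Fourier transform of a measure with atoms of modulus at most $1/n$, placed at the points $db^j$ with $0<|d|<b$ and $j\in I$. Define $\alpha$ by
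$$
\hat\alpha=(\Xi_{I_1}\Xi_{I_2}/\tau^2)^k .
$$
Then $|\alpha|\le(2b/\tau)^{2k}\mu$, and $\hat\alpha(\theta)\ge1$ for $\theta\in p^{-1}\Z/\Z$ outside $B=B_{I_1}\cup B_{I_2}$. Define $f'$ on $\F_p$ by $\hat f'=\hat f_*/\hat\alpha$ outside $B$ and $\hat f'=0$ on $B$. Parseval's identity and \eqref{bad} give \eqref{dec}.
\end{proof}

\section{An operator bound}

We first work over infinite fields.

\begin{lemma}\label{pp}
Let $\mu_1,\mu_2$ be $K$-admissible. Suppose that either
\begin{itemize}
\item $F=\overline{\mathbb Q}$ and $c\in F^*$, or
\item $F$ is the algebraic closure of $\F_p(c)$, with $c$ transcendental.
\end{itemize}
Then $\|U_{\mu_1}W_cU_{\mu_2}\|\le3K^{-1/2}$ on $\ell^2(\PP^1(F))$.
\end{lemma}

\begin{proof}
We construct $D\subset F$ such that
\be\label{D}
\begin{gathered}
x\in D\ \text{ or }\ c/x\in D\qquad(x\in\PP^1(F)),\\
\mu_i\{m:x+m\in D\}\le2/K\qquad(x\in F,\ i=1,2).
\end{gathered}
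\ee
This suffices. The first property gives $W_c=1_DW_c+(1-1_D)W_c1_D$. The second, with Cauchy--Schwarz, gives $\|U_{\mu_i}1_D\|=\|1_DU_{\mu_i}\|\le(2/K)^{1/2}$. As $\mu_i=\lambda_i*\lambda_i'$, the second property need only be checked for one of the two factors.

If $c$ is transcendental, choose an absolute value on $F$ with $|c|<1$, and let $D=\{|x|<1\}$. Two points of $D$ never differ by an element of $\F_p^*$. Hence \eqref{D} holds for $\lambda_i$.

Now let $c$ be algebraic, with absolute logarithmic height $h$.

Suppose first that $h\le12\log(4H)$. In some complex embedding of $F$ we have $|c|\le(4H)^{12}$. Take $D=\{|x|\le(4H)^6\}$ in this embedding. Its diameter is less than $X^{2/5}$, so \eqref{D} holds for $\lambda_i'$.

Suppose finally that $h>12\log(4H)$. Work in any number field containing the elements involved. Let $|\cdot|_v$ extend the standard absolute values, and let $n_v$ be the local degree divided by the global degree. Give $v$ the weight $n_v\log^+(1/|c|_v)$, so that the total weight is $h$. Put
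$$
V(x)=\{v:|x|_v\le|c|_v^{1/2}\},\qquad D=\{x:V(x)\text{ has weight at least }h/2\}.
$$
The set $D$ does not depend on the field chosen. It contains $0$, and for $x\neq0$ every place lies in $V(x)$ or $V(c/x)$. So the first property in \eqref{D} holds.

Assume that $x+m\in D$ for three distinct integers $m\in[-H,H]$. Two of the three sets $V(x+m)$ then share weight at least $h/6$. Let $m_0\ne0$ be the difference of the two corresponding integers. At a shared place we have $|m_0|_v\le|c|_v^{1/2}$, with an extra factor $2$ if $v$ is archimedean. The product formula gives
$$
\log(2H)\ge\log|m_0|=\sum_vn_v\log^+\frac1{|m_0|_v}\ge\frac h{12}-\log2 ,
$$
a contradiction. So there are at most two such $m$, and \eqref{D} holds for $\lambda_i$.
\end{proof}

Let $\ell^2_0$ be the space of functions of mean zero on $\PP^1(\F_p)$.

\begin{lemma}\label{op}
For $0<\delta<1$ there is $\gamma=\gamma(\delta)>0$ such that the following holds. Let $a>0$, let $X$ be large in terms of $a$ and $\delta$, and suppose that $X^a\le K\le X^{\delta/2000}$. Let $\mu_1,\mu_2$ be $K$-admissible. Then there are sets $\cE_p\subset\F_p^*$, for $X<p\le2X$, of size $O_a(X^\delta)$ and empty for all but $O_a(X^\delta)$ primes, such that
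\be\label{opb}
\|U_{\alpha_1}W_cU_{\alpha_2}\|_{\ell^2_0\to\ell^2_0}\le K^{-\gamma}
\ee
for all $c\in\F_p^*\setminus\cE_p$ and all complex measures with $|\alpha_i|\le\mu_i$.
\end{lemma}

\begin{proof}
Let $t$ be an indeterminate. Let $\nu$ be the law on $SL_2(\Z[t])$ of
$$
\begin{pmatrix}1&m_1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\(m_2+m_3)t&1\end{pmatrix}
\begin{pmatrix}1&m_4\\0&1\end{pmatrix},
$$
where the $m_i$ are independent, $m_1,m_4$ have law $\mu_1$, and $m_2,m_3$ have law $\mu_2$. This measure is symmetric. When $t$ is specialized to $1/c$, it acts on functions on the projective line as $TT^*$, with $T=U_{\mu_1}W_cU_{\mu_2}$.

Call $(F,t^*)$ a \emph{model} if $F$ and $c=1/t^*$ are as in Lemma \ref{pp}. In a model $\|TT^*\|\le9/K\le K^{-1/2}$. Therefore
\be\label{mod}
\nu^{(r)}\{g:g(t^*)\zeta=\zeta'\}\le K^{-r/2}\qquad(\zeta,\zeta'\in\PP^1(F)).
\ee
We take $r=\lfloor\delta\log X/(2000\log K)\rfloor$, so that
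\be\label{r}
1\le r\le1/a,\qquad X^{\delta/4000}\le K^r\le X^{\delta/2000}.
\ee

The set $\Omega=\supp\nu^{(r)}$ is symmetric and has at most $K^{40r}$ elements. View $2\times2$ matrices as vectors of length four. Let $\cP\subset\Z[t]$ consist of the $4\times4$ determinants formed from four elements of the product set $\Omega^6$. Then $|\cP|\le K^{960r}\le X^{\delta/2}$. The members of $\cP$ have degree at most $24r$ and coefficients of size $X^{O(r)}$.

Say that $t_0\in\F_p^*$ \emph{lifts} if there is a model such that
\be\label{lift}
P\in\cP,\quad P(t_0)=0\text{ in }\F_p\quad\Longrightarrow\quad P(t^*)=0\text{ in }F.
\ee
Let $\cE_p$ be the set of $c$ for which $1/c$ does not lift.

\emph{Size of the exceptional sets.}
The transcendental model satisfies \eqref{lift} unless $t_0$ is a root of some $P\in\cP$ that is nonzero modulo $p$. Hence $|\cE_p|\le24r|\cP|$.

Next consider the nonconstant irreducible factors in $\Z[t]$, up to sign, of the nonzero members of $\cP$. There are at most $24r|\cP|$ of them, and their coefficients are again of size $X^{O(r)}$. Discard the primes which divide the content of a nonzero member of $\cP$, or the resultant of two distinct factors. These are $O_a(|\cP|^2)$ nonzero integers of size $X^{O(r^2)}$, and each has $O_a(1)$ prime divisors exceeding $X$. So $O_a(X^\delta)$ primes are discarded.

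For a remaining prime and $t_0\in\F_p^*$, at most one of the factors vanishes at $t_0$. If one does, let $t^*\in\overline{\mathbb Q}$ be a root of it; we have $t^*\ne0$ because $t_0\ne0$. If none does, let $t^*=1$. In both cases \eqref{lift} holds, so $\cE_p=\emptyset$.

\emph{Non-concentration.}
Let $t_0=1/c$ lift, and let $\bar\nu$ be the image of $\nu$ in $SL_2(p)$ under $t\mapsto t_0$. Fix $\xi,\xi'\in\PP^1(\overline\F_p)$ and put
$$
Z=\{g\in\Omega:g(t_0)\xi=\xi'\}.
$$
We claim that $\nu^{(r)}(Z)\le K^{-r/2}$. We may assume that $Z$ contains some $g_0$. Put $S=g_0^{-1}Z$, so that $1\in S\subset\Omega^2$. At $t_0$, all elements of $S^3$ fix $\xi$, so any four are linearly dependent. By \eqref{lift}, the same is true at $t^*$.

At $t^*$, the spans of $\{1\},S,S^2,S^3$ thus form an increasing chain with dimensions between $1$ and $3$. Two consecutive spans coincide, so $S(t^*)$ generates a proper subalgebra of $\mathrm{Mat}_2(F)$. By Burnside's theorem it fixes some $\zeta\in\PP^1(F)$. Hence $g(t^*)\zeta=g_0(t^*)\zeta$ for all $g\in Z$, and \eqref{mod} proves the claim.

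By Dickson's classification and \eqref{r}, the measure $\bar\nu^{(r)}$ gives each coset of a proper subgroup mass at most $60K^{-r/2}<p^{-\delta/9000}$. Lemma \ref{BG} supplies $\ell$, depending on $\delta$ alone, with
\be\label{flat}
\|\bar\nu^{(r\ell)}\|_\infty<2p^{-3}.
\ee

\emph{Conclusion.}
Let $A=U_{\alpha_1}W_cU_{\alpha_2}$. Then $AA^*$ is the action of a complex measure $\omega$ on $SL_2(p)$ with $|\omega|\le\bar\nu$. The representation $\ell^2_0$ is irreducible of dimension $p$. As in \cite{S-X}, Plancherel's formula and \eqref{flat} give
$$
p\,\|A\|^{4r\ell}_{\ell^2_0\to\ell^2_0}\le|SL_2(p)|\,\|\omega^{(r\ell)}\|_2^2\le p^3\|\bar\nu^{(r\ell)}\|_\infty<2 .
$$
Since $2/p<K^{-r}$ by \eqref{r}, we obtain \eqref{opb} with $\gamma=1/(4\ell)$.
\end{proof}

\section{Proof of Proposition \ref{P1}}

We may assume $\delta<1$. It is enough to treat $X<p\le2X$ with $X$ a large power of $2$, and then to sum the counts of exceptional primes over $X$.

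Let $\gamma=\gamma(\delta)$ be given by Lemma \ref{op}, and let $C,\sigma,\ve_0$ be valid in Lemma \ref{fact} for both bases. Fix $\ve<\min(\ve_0,e^{-4})$ so small that
\be\label{eps}
C^2\ve^{\gamma/4}\le e^{-1},\qquad\ve\log(1/\ve)\le\delta/1000 .
\ee
This is possible because $\gamma$ does not depend on $\ve$. With $k,K$ as in \eqref{kK}, we have $X^\ve\le K\le X^{\delta/2000}$. Apply Lemma \ref{op}, with $a=\ve$, to the measures $\mu_1,\mu_2$ which Lemma \ref{fact} attaches to $b_1,b_2$. The resulting sets $\cE_p$ satisfy (a) and (b).

Let $c\notin\cE_p$. Put $\varphi(x)=f(x+x_0)$ and $\psi(y)=\overline{g(y+y_0)}$, where the bar denotes complex conjugation, and extend both by $0$ at $\infty$. Let $\Pi$ be the orthogonal projection onto $\ell^2_0$. The left side of \eqref{main} equals
$$
\langle\varphi,W_c\psi\rangle=\frac1{p+1}\sum f\sum g+\langle\Pi\varphi,W_c\Pi\psi\rangle .
$$
Replacing $p+1$ by $p$ costs $O(1)$.

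The conjugate of $g$ is digital, and convolution commutes with translation. So \eqref{dec} gives $\varphi=U_\alpha\varphi'+\varphi''$ and $\psi=U_\beta\psi'+\psi''$, with the bounds stated there. In particular $U_\alpha\varphi'$ and $U_\beta\psi'$ have norm $O(p^{1/2})$. Since $\Pi$ commutes with $U_\alpha$ and $U_\beta$,
$$
\langle\Pi\varphi,W_c\Pi\psi\rangle=\langle\Pi\varphi',U_\alpha^*W_cU_\beta\Pi\psi'\rangle+O(p^{1-\sigma}).
$$
As $\mu_1$ is symmetric, $U_\alpha^*$ is convolution by a measure of modulus at most $C^k\mu_1$. By \eqref{opb} and \eqref{eps}, the inner product on the right has modulus at most
$$
C^{2k}K^{-\gamma}p=(C^2\ve^{\gamma/4})^kp\le e^{-k}p\ll p^{1-2\ve}.
$$
This proves \eqref{main} with $\eta=\min(\sigma,2\ve)$. \qed

\section{Proof of Proposition \ref{P2}}

Apply \eqref{main} to $xy=1$, with $f=e(\theta_1s_{b_1})$ and $g=e(\theta_2s_{b_2})$. The error is uniform in $\theta_1,\theta_2$. Integration against $e(-k\theta_1-l\theta_2)$ gives (i).

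For (ii), average over $\theta_i\in m_i^{-1}\Z/\Z$ instead. If $\theta\notin\Z$, then $|\sum_{d<b}e(\theta d)|<b$. Splitting $[0,p)$ into blocks of length $b^L\asymp p^{1/2}$ shows that $\sum_xe(\theta s_b(x))$ saves a power of $p$. So only $\theta_1=\theta_2=0$ contributes to the main term.

For (iii), suppose by symmetry that $j\in I$. Then $w_I$ sums to zero on each complete dyadic block of length $2^{j+1}$. Hence $|\sum w_I|\le2^{j+1}$, and \eqref{main} applies.

For (iv), put $y=\bar x$ and $z=\overline{x+h}$. As $x$ varies, $(y,z)$ runs over all points of
$$
(y+\bar h)(z-\bar h)=-\bar h^2
$$
other than $(0,0)$. Since $\sum_{y\in\F_p}(-1)^{s_2(y)}=O(1)$, the bound follows from \eqref{main}. \qed

\begin{thebibliography}{Be-Br}

\bibitem[Be-Br]{Be-Br} O.~Becker, E.~Breuillard, \emph{Uniform expansion in finite groups of Lie type}, arXiv:2608.00755.

\bibitem[B1]{B1} J.~Bourgain, \emph{A modular Szemer\'edi--Trotter theorem for hyperbolas}, C. R. Math. Acad. Sci. Paris 350 (2012).

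\bibitem[B2]{B2} J.~Bourgain, \emph{M\"obius--Walsh correlation bounds and an estimate of Mauduit and Rivat}, J. Anal. Math. 119 (2013).

\bibitem[B-G]{B-G} J.~Bourgain, A.~Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $SL_2(\F_p)$}, Ann. of Math. 167 (2008).

\bibitem[Br]{Br} E.~Breuillard, \emph{A height gap theorem for finite subsets of $GL_d(\overline{\mathbb Q})$ and nonamenable subgroups}, Ann. of Math. 174 (2011).

\bibitem[Br-G]{Br-G} E.~Breuillard, A.~Gamburd, \emph{Strong uniform expansion in $SL(2,p)$}, Geom. Funct. Anal. 20 (2010).

\bibitem[D-M]{D-M} S.~Drappeau, C.~M\"ullner, \emph{Exponential sums with automatic sequences}, arXiv:1710.01091.

\bibitem[F-M]{F-M} E.~Fouvry, C.~Mauduit, \emph{Sommes des chiffres et nombres presque premiers}, Math. Ann. 305 (1996).

\bibitem[G]{G} A.~O.~Gelfond, \emph{Sur les nombres qui ont des propri\'et\'es additives et multiplicatives donn\'ees}, Acta Arith. 13 (1968).

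\bibitem[H]{H} H.~Helfgott, \emph{Growth and generation in $SL_2(\Z/p\Z)$}, Ann. of Math. 167 (2008).

\bibitem[S-X]{S-X} P.~Sarnak, X.~Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991).

\bibitem[Sh]{Sh} I.~D.~Shkredov, \emph{Modular hyperbolas and bilinear forms of Kloosterman sums}, J. Number Theory 220 (2021).

\bibitem[S]{S} I.~E.~Shparlinski, \emph{Modular hyperbolas}, Jpn. J. Math. 7 (2012).

\bibitem[Zh]{Zh} W.~Zhang, \emph{On a problem of D.~H.~Lehmer and its generalization}, Compositio Math. 86 (1993).

\bibitem[Z]{Z} A.~Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
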